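# A one-page proof of the conformal volume bound for all Laplace eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokarev proved that the conformal volume of a closed Riemannian manifold controls all of its Laplace eigenvalues, with the growth predicted by Weyl's law. His proof rests on the Grigor'yan–Netrusov–Yau decomposition of a metric measure space into annuli. We give a complete one-page proof that uses no decomposition theorem: we repeatedly remove a smallest ball of prescribed mass, and we estimate only the total energy of the resulting test functions. The same argument gives Korevaar's theorem and Kokarev's Reilly-type and Schrödinger bounds. A Gaussian variant gives a constant independent of the dimension of the target sphere.

## 1. Introduction

Let $(\Sigma,g)$ be a closed Riemannian manifold of dimension $n\ge2$. Denote its volume measure by $v$ and its Laplace eigenvalues by $0=\lambda_0\le\lambda_1\le\cdots$. All integrals over $\Sigma$ are with respect to $v$.

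Following [Kok], a *weakly conformal immersion* $\phi:\Sigma\to S^m\subset\mathbb R^{m+1}$ is a Lipschitz map that is a smooth conformal immersion outside a closed null set. Write $\phi^*g_{\rm can}=\rho^2g$ and put
$$
V(\phi)=\sup_s\operatorname{Vol}\big(\Sigma,(s\circ\phi)^*g_{\rm can}\big)=\sup_s\int_\Sigma |s'(\phi)|^n\rho^n .
$$
Here $s$ ranges over the conformal diffeomorphisms of $S^m$, and $|s'|$ is the factor by which $s$ stretches lengths. Let $V_c^*(m,\Sigma)=\inf_\phi V(\phi)$. Restricting the infimum to smooth conformal immersions gives the Li–Yau conformal volume $V_c(m,\Sigma)\ge V_c^*(m,\Sigma)$.

We prove the main theorem of [Kok] in its stronger form (Theorems 1.3 and 1.3bis there), with an explicit constant.

**Theorem 1.** *Whenever $V_c^*(m,\Sigma)$ is defined, for every $k\ge1$,*
$$
\lambda_k\,v(\Sigma)^{2/n}\le 18\cdot13^{m+1}\,\big(2k\,V_c^*(m,\Sigma)\big)^{2/n}.
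$$

### Previous results

For $k=1$, Li–Yau [LY] and El Soufi–Ilias [EI] proved the sharp bound $nV_c^{2/n}$. For $k=2$, the bound $n(2V_c)^{2/n}$ is due to Karpukhin–Stern [KS] for surfaces and to Eddaoudi–Girouard [EG] in general.

For all $k$, Korevaar [Kor] obtained the bound $Ck^{2/n}$, with $C$ depending on the conformal class. Grigor'yan–Yau [GY] and Grigor'yan–Netrusov–Yau [GNY] developed his method into a decomposition theorem. It provides $k$ annuli, each carrying a fraction $c/k$ of a given non-atomic measure, whose doubles are disjoint. Its proof [GNY, §3] takes about eight pages.

Kokarev combined that theorem with test functions built from pairs of Möbius transformations. His argument gives Theorem 1 with a constant of order $n\,9^{12m}$. The decomposition theorem also underlies [Ha], and it is still the tool used in the 2026 papers [CPV] and [Yu, §3]. I know of no earlier proof of Theorem 1 that avoids it. Other methods give better constants when holomorphic maps are available [KNPP], [Yu, §4], but they do not cover general conformal immersions.

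### What is new

Annuli are used in earlier proofs because a cutoff function on an annulus has only two transition layers. Each test function then has bounded energy. The hard part is arranging for the pieces to be annuli.

Our observation is that this is unnecessary. We let each piece be a ball with any number of earlier balls removed. One test function may then have large energy. But at each point at most one test function has nonzero gradient, so each transition layer is counted only once in the *sum* of the energies. Discarding the more energetic half of the functions finishes the proof.

Section 2 is the entire proof of Theorem 1. Its only analytic inputs are the min–max principle, Hölder's inequality, and the fact that two Lipschitz functions have the same gradient almost everywhere on the set where they agree.

Some ingredients are familiar. Choosing an almost smallest ball of given mass, and covering its dilate by smaller balls, is a standard device. It occurs within the method of [GNY] and in Har-Peled's proof of the planar separator theorem [HP]. Colbois–Maerten [CM] use a greedy selection of balls of one fixed radius. Piecewise linear cutoffs combined with a volume growth bound are also standard; see for example [Yu, §3].

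Sections 3 and 4 are supplements and are not needed for Theorem 1. Section 3 records other consequences of the same proof. Section 4 replaces balls by Gaussians and removes the dependence on $m$.

**Theorem 2.** *Under the hypotheses of Theorem 1,*
$$
\lambda_k\,v(\Sigma)^{2/n}\le n(n+1)\,\big(16k\,V_c^*(m,\Sigma)\big)^{2/n}.
$$

In particular, the invariant $\inf_m V_c(m,\Sigma)$ controls the whole spectrum. To my knowledge Theorem 2 is new. Kokarev [Kok, §1.2] reports a constant independent of $m$ in the special case of metrics conformal to a minimal submanifold of a sphere.

## 2. Proof of Theorem 1

Rescale $g$ so that $v(\Sigma)=1$. Fix a weakly conformal immersion $\phi$; we may assume $V=V(\phi)<\infty$. By a *ball* we mean a set
$$
B(p,r)=\{x\in\Sigma:\ |\phi(x)-p|\le r\},\qquad p\in S^m,\ r>0,
$$
where $|\cdot|$ is the Euclidean norm. Balls have three elementary properties.

**(a)** *$\sup_p v(B(p,r))\to0$ as $r\to0$.*

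Otherwise, by compactness of $S^m$, some fibre $\phi^{-1}(p)$ would have positive volume. But each fibre is countable outside the null set where $\phi$ is singular.

**(b)** *$B(p,3r)$ is covered by at most $L=13^{m+1}$ balls of radius $r/2$.*

Take as centres a maximal set of points of $S^m$ within distance $3r$ of $p$ whose mutual distances exceed $r/2$. The Euclidean balls of radius $r/4$ about them are disjoint and lie in a Euclidean ball of radius $13r/4$. Compare volumes.

**(c)** *$\int_{B(p,r)}\rho^n\le Vr^n$.*

For $\alpha>1$, the sphere with centre $\alpha p$ and radius $\sqrt{\alpha^2-1}$ is orthogonal to $S^m$. Inversion in it is therefore a conformal diffeomorphism $s$ of $S^m$, with
$$
|s'(y)|=\frac{\alpha^2-1}{|y-\alpha p|^2}=\frac{\alpha^2-1}{(\alpha-1)^2+\alpha|y-p|^2}.\tag{1}
$$
For $\alpha=1+r$ and $|y-p|\le r$ this is at least $1/r$. Now use the definition of $V$.

**Step 1: remove smallest balls.** Put $\varepsilon=1/(2kL)$ and $\Sigma_1=\Sigma$. For $j=1,\dots,2k$, choose a ball with
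$$
v\big(B(p_j,r_j)\cap\Sigma_j\big)\ge\varepsilon
$$
whose radius $r_j\in\{2,1,\frac12,\frac14,\dots\}$ is as small as possible. Then set
$$
\Sigma_{j+1}=\Sigma_j\setminus B(p_j,3r_j).
$$

A ball of radius $2$ is all of $\Sigma$. So by (a), the choice is possible as long as $v(\Sigma_j)\ge\varepsilon$. By minimality, every ball of radius $r_j/2$ meets $\Sigma_j$ in volume less than $\varepsilon$. By (b), each step therefore removes volume at most $L\varepsilon=1/(2k)$. Hence $v(\Sigma_j)\ge1/(2k)\ge\varepsilon$ for all $j\le2k$, and all $2k$ choices can be made.

**Step 2: test functions.** Define Lipschitz functions on $\Sigma$ by
$$
t_j=\frac{|\phi-p_j|}{r_j}-2,\qquad u_j=\max\big\{0,\ \min\{1,\,t_1,\dots,t_{j-1},\,-t_j\}\big\}.
$$
On $B(p_j,r_j)\cap\Sigma_j$ we have $t_j\le-1$ and $t_i>1$ for all $i<j$. So $u_j=1$ there, and
$$
\int_\Sigma u_j^2\ge\varepsilon.\tag{2}
$$

If $u_j(x)>0$, then $j$ is the first index with $t_j(x)<0$. The sets $\{u_j>0\}$ are therefore disjoint. Also $\nabla u_j=0$ almost everywhere outside $\{0<u_j<1\}$. Thus the $u_j$ are mutually orthogonal, both in $L^2$ and for the Dirichlet form.

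**Step 3: total energy.** At almost every point, at most one $\nabla u_j$ is nonzero, and for that index $0<u_j<1$. At such a point $u_j=\pm t_i$ for some $i$ with $|t_i|<1$. The point then lies in $B(p_i,3r_i)$, and outside a null set $|\nabla u_j|=|\nabla t_i|\le\rho/r_i$. Consequently
$$
\Big(\sum_{j=1}^{2k}|\nabla u_j|^2\Big)^{n/2}\le\sum_{i=1}^{2k}\frac{\rho^n}{r_i^n}\,\mathbf 1_{B(p_i,3r_i)}\qquad\text{almost everywhere.}
$$
By (c), the right side has integral at most $2k\cdot3^nV$. Hölder's inequality gives
$$
\sum_{j=1}^{2k}\int_\Sigma|\nabla u_j|^2\le 9\,(2kV)^{2/n}.\tag{3}
$$

Among $2k$ nonnegative numbers, each of the $k+1$ smallest is at most $1/k$ of the total. Apply the min–max principle to the span of the $k+1$ functions $u_j$ of least energy. By (2), (3) and orthogonality,
$$
\lambda_k\le\frac{9\,(2kV)^{2/n}}{k\varepsilon}=18L\,(2kV)^{2/n}.
$$
Taking the infimum over $\phi$ proves Theorem 1. ∎

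## 3. Other consequences of the same proof

Steps 1–3 use the sphere only through (a)–(c). Here is their general form, with $v(\Sigma)$ no longer normalised.

**Proposition 3.** *Let $(X,d)$ be a compact metric space in which every closed ball of radius $3r$ is covered by $L$ closed balls of radius $r/2$. Let $\phi:\Sigma\to X$ be Lipschitz with null fibres. Suppose that $q\ge2$, $V>0$ and a measurable function $\rho\ge0$ satisfy, for all $p\in X$ and $r>0$,*
$$
|\nabla d(\phi,p)|\le\rho\ \text{ a.e.},\qquad \int_{\{d(\phi,p)\le r\}}\rho^q\le Vr^q .
$$
*Let $W\ge0$ be integrable with $\int W>0$, and let $k\ge1$. Then there are $k+1$ Lipschitz functions $u\ge0$, positive on disjoint sets, with $\int Wu^2>0$ and*
$$
\frac{\int|\nabla u|^2}{\int Wu^2}\le\frac{18L\,(2kV)^{2/q}\,v(\Sigma)^{1-2/q}}{\int W}.\tag{4}
$$

*Proof.* Property (a) holds for the measure $W\,dv$ by the same compactness argument. Run Step 1 for this measure, with $\varepsilon=\int W/(2kL)$ and radii $2^{-i}\operatorname{diam}X$. In Step 2 use $d(\phi,p_j)$ in place of $|\phi-p_j|$, so that (2) becomes $\int Wu_j^2\ge\varepsilon$. In Step 3 replace $n$ by $q$. Hölder's inequality then contributes the factor $v(\Sigma)^{1-2/q}$. ∎

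**Korevaar's theorem** [Kor]. Let $\Sigma$ be connected and let $g_0=\rho^2g$ be a fixed metric in the conformal class. Take $X=(\Sigma,g_0)$, $\phi=\mathrm{id}$, $q=n$ and $W=1$. Then $L$ and $V$ depend only on $g_0$, and (4) gives $\lambda_k\,v(\Sigma)^{2/n}\le C(g_0)\,k^{2/n}$.

**The Reilly inequality for higher eigenvalues** [Kok, Theorem 1.4]. Let $\phi:\Sigma\to\mathbb R^m$ be an isometric immersion with normalised mean curvature vector $H$. We use the usual monotonicity computation (compare [Si]). Put $z=\phi-p$ and $D=r^2+|z|^2$, and let $z^\top,z^\perp$ be the tangential and normal parts of $z$. Since $n\ge2$,
$$
\operatorname{div}_\Sigma\frac zD=\frac nD-\frac{2|z^\top|^2}{D^2}\ge n\,\frac{r^2+|z^\perp|^2}{D^2}.
$$
On the other hand,
$$
\int\operatorname{div}_\Sigma\frac zD=-n\int\frac{\langle H,z^\perp\rangle}{D}\le n\int\Big(\frac{|z^\perp|^2}{D^2}+\frac{|H|^2}4\Big).
$$
Hence $\int 4r^2/D^2\le\int|H|^2$, and so $v(\{|z|\le r\})\le r^2\int|H|^2$. Apply Proposition 3 with $X=\phi(\Sigma)$, $L=13^m$, $\rho=W=1$, $q=2$ and $V=\int|H|^2$. This gives
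$$
\lambda_k\le 36\cdot13^m\,\frac{k}{v(\Sigma)}\int_\Sigma|H|^2 .
$$

**Schrödinger operators** [Kok, Theorems 1.6 and 1.7]. Let $0\le W\in L^\ell(\Sigma)$ with $\ell>n/2$ and $\int W>0$. Let $N(W)$ be the number of negative eigenvalues of $-\Delta-W$. Constant functions show that $N(W)\ge1$. Moreover $N(W)\ge k+1$ whenever the right side of (4) is less than $1$. Taking the largest such integer $k\ge0$ gives
$$
N(W)\ge\frac{v(\Sigma)^{1-q/2}}{2V}\Big(\frac1{18L}\int_\Sigma W\Big)^{q/2}.
$$
The two theorems follow from the cases $(q,V)=(n,V(\phi))$ and $(q,V)=(2,\int|H|^2)$.

## 4. Proof of Theorem 2

The dimension $m$ entered Section 2 only through the covering property (b). To avoid it we remove Gaussians instead of balls. We then use one test map into a Hilbert sphere, in the spirit of Kröger's averaging argument [Kr].

Normalise $v(\Sigma)=1$ and fix $\phi$ and $V$ as in Section 2. Put $G_r(a,b)=e^{-|a-b|^2/(2r^2)}$.

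In (1), choose $\alpha>1$ with $(\alpha-1)^2=\alpha t^2$, where $t=\sqrt{2n}\,r$. Since $\alpha+1\ge2\sqrt\alpha$,
$$
|s'(y)|\ge\frac{2t}{t^2+|y-p|^2}\ge\frac2t\,e^{-|y-p|^2/t^2}.
$$
This gives the analogue of (c):
$$
\int_\Sigma G_r(\phi,p)\,\rho^n\le (n/2)^{n/2}\,Vr^n.\tag{5}
$$

**Removing Gaussians.** Put $\varepsilon=1/(8k)$ and $c_1\equiv1$. Suppose $c_j:\Sigma\to[0,1]$ has been defined and $\int c_j>\varepsilon$. The function
$$
r\longmapsto\max_{p\in S^m}\int_\Sigma c_j\,G_r(\phi,p)^2
$$
is continuous. It tends to $0$ as $r\to0$, by (a), and to $\int c_j$ as $r\to\infty$. Choose $r_j$ where it equals $\varepsilon$, and let $p_j$ attain the maximum. Set
$$
\theta_j=\arcsin G_{r_j}(\phi,p_j),\qquad f_j=c_j\sin\theta_j,\qquad c_{j+1}=c_j\cos\theta_j .
$$
Since $\sin^2\theta\le2(1-\cos\theta)$, we have $c_j\sin^2\theta_j\le2(c_j-c_{j+1})$. The left side has integral $\varepsilon$. The process therefore stops after $N\le2/\varepsilon=16k$ steps, with $\int c_{N+1}\le\varepsilon$.

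Put $f_{N+1}=c_{N+1}$, $\theta_{N+1}=\pi/2$, $r_{N+1}=\infty$ and $G_\infty\equiv1$. Then, for all $p\in S^m$ and $j\le N+1$,
$$
\sum_{i=1}^{N+1}f_i^2=1,\qquad\sum_{i=1}^{N+1}c_i\sin^2\theta_i\le2,\qquad\int_\Sigma c_j\,G_{r_j}(\phi,p)^2\le\varepsilon.\tag{6}
$$

**The test map.** We use the classical Gaussian embedding (compare [Sch]). Let $\Phi_r(a)$ be the function $\xi\mapsto e^{-|\xi-a|^2/r^2}$, normalised to be a unit vector in $L^2(\mathbb R^{m+1})$. Completing the square gives $\langle\Phi_r(a),\Phi_r(b)\rangle=G_r(a,b)$. In particular the differential of the smooth map $\Phi_r$ stretches lengths by $1/r$. Define
$$
F=\big(f_1\,\Phi_{r_1}(\phi),\ \dots,\ f_N\,\Phi_{r_N}(\phi),\ f_{N+1}\big):\ \Sigma\to L^2(\mathbb R^{m+1})^N\oplus\mathbb R .
$$
Then $|F|=1$, and
$$
K(x,y):=\langle F(x),F(y)\rangle=\sum_{j=1}^{N+1}f_j(x)\,c_j(y)\sin\theta_j(y)\,G_{r_j}(\phi(x),\phi(y)).
$$
By Cauchy–Schwarz and the second relation in (6),
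$$
K(x,y)^2\le2\sum_{j=1}^{N+1} f_j(x)^2\,c_j(y)\,G_{r_j}(\phi(x),\phi(y))^2 .
$$
Integrating first in $y$ and using the other two relations in (6), we get
$$
\iint K^2\le2\varepsilon=\frac1{4k}.\tag{7}
$$

**Its energy.** For $j\le N$ put $\sigma_j=|\phi-p_j|^2/r_j^2$, so that $\sin^2\theta_j=e^{-\sigma_j}$. For $\tau>0$, the squared derivative of $\arcsin e^{-\tau^2/2}$ is
$$
\frac{\tau^2e^{-\tau^2}}{1-e^{-\tau^2}}\le(1+\tau^2)e^{-\tau^2}\le1.
$$
So $\theta_j$ and $F$ are Lipschitz, and almost everywhere
$$
c_j^2|\nabla\theta_j|^2\le f_j^2\,(1+\sigma_j)\,\rho^2/r_j^2 .
$$
The identities $|\nabla f_j|^2+|\nabla c_{j+1}|^2=|\nabla c_j|^2+c_j^2|\nabla\theta_j|^2$ telescope to
$$
\sum_{j=1}^{N+1}|\nabla f_j|^2=\sum_{j=1}^Nc_j^2|\nabla\theta_j|^2 .
$$
Since $\Phi_r$ is orthogonal to its derivatives, it follows that
$$
|dF|^2=\sum_{j=1}^{N+1}|\nabla f_j|^2+\sum_{j=1}^Nf_j^2\,\frac{n\rho^2}{r_j^2}\le\sum_{j=1}^Nf_j^2\,(n+1+\sigma_j)\frac{\rho^2}{r_j^2}.
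$$
Raise this to the power $n/2$ and apply Jensen's inequality with the weights $f_j^2$. Using $f_j^2\le e^{-\sigma_j}$ and $(n+1+\sigma)^{n/2}\le(n+1)^{n/2}e^{\sigma/2}$, we obtain
$$
|dF|^n\le(n+1)^{n/2}\sum_{j=1}^NG_{r_j}(\phi,p_j)\,\frac{\rho^n}{r_j^n}.
$$
By (5), Hölder's inequality and $N\le16k$,
$$
\int_\Sigma|dF|^2\le\frac{n(n+1)}2\,(16kV)^{2/n}.\tag{8}
$$

**Conclusion.** Let $e_0,e_1,\dots$ be a real orthonormal basis of eigenfunctions for $\lambda_0,\lambda_1,\dots$, and put
$$
a_i=\Big|\int_\Sigma Fe_i\Big|^2=\iint K(x,y)\,e_i(x)e_i(y).
$$
Parseval's identity, applied to each coordinate of $F$, gives $\sum a_i=1$ and $\sum\lambda_ia_i=\int|dF|^2$. The function $\sum_{i<k}e_i(x)e_i(y)$ has norm $\sqrt k$ in $L^2(\Sigma\times\Sigma)$. So (7) and Cauchy–Schwarz give $\sum_{i<k}a_i\le\frac12$. Therefore
$$
\int_\Sigma|dF|^2\ge\lambda_k\sum_{i\ge k}a_i\ge\frac{\lambda_k}2 .
$$
Combining this with (8) and taking the infimum over $\phi$ proves Theorem 2. ∎

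**Remark.** The order $n^2$ in Theorem 2 is optimal. On the round sphere, $V_c^*(n,S^n)\le v(S^n)$ and $\lambda_k\sim(n!\,k/2)^{2/n}$ as $k\to\infty$. Any constant multiplying $(kV_c^*)^{2/n}$ must therefore be at least $(n!/2)^{2/n}\ge n^2/e^2$.

## References

- [CM] B. Colbois, D. Maerten, *Eigenvalues estimate for the Neumann problem of a bounded domain*, J. Geom. Anal. 18 (2008), 1022–1032.
- [CPV] T. Cruz, L. F. Pessoa, E. Véras, *Conformal geometry and spectral bounds on manifolds with boundary*, arXiv:2601.20127.
- [EG] M. Eddaoudi, A. Girouard, *Upper bounds for the second nonzero eigenvalue of the Laplacian via folding and conformal volume*, arXiv:2501.08761.
- [EI] A. El Soufi, S. Ilias, *Immersions minimales, première valeur propre du laplacien et volume conforme*, Math. Ann. 275 (1986), 257–267.
- [GNY] A. Grigor'yan, Y. Netrusov, S.-T. Yau, *Eigenvalues of elliptic operators and geometric applications*, Surveys in Differential Geometry 9 (2004), 147–217.
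- [GY] A. Grigor'yan, S.-T. Yau, *Decomposition of a metric space by capacitors*, Proc. Sympos. Pure Math. 65 (1999), 39–75.
- [Ha] A. Hassannezhad, *Conformal upper bounds for the eigenvalues of the Laplacian and Steklov problem*, J. Funct. Anal. 261 (2011), 3419–3436.
- [HP] S. Har-Peled, *A simple proof of the existence of a planar separator*, arXiv:1105.0103.
- [KNPP] M. Karpukhin, N. Nadirashvili, A. V. Penskoi, I. Polterovich, *Conformally maximal metrics for Laplace eigenvalues on surfaces*, arXiv:2003.02871.
- [Kok] G. Kokarev, *Conformal volume and eigenvalue problems*, Indiana Univ. Math. J. 69 (2020), 1975–2003; arXiv:1712.08150. Theorem numbers refer to the arXiv version.
- [Kor] N. Korevaar, *Upper bounds for eigenvalues of conformal metrics*, J. Differential Geom. 37 (1993), 73–93.
- [Kr] P. Kröger, *Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space*, J. Funct. Anal. 106 (1992), 353–357.
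- [KS] M. Karpukhin, D. Stern, *Min-max harmonic maps and a new characterization of conformal eigenvalues*, J. Eur. Math. Soc. 26 (2024), 4071–4129.
- [LY] P. Li, S.-T. Yau, *A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces*, Invent. Math. 69 (1982), 269–291.
- [Sch] I. J. Schoenberg, *Metric spaces and positive definite functions*, Trans. Amer. Math. Soc. 44 (1938), 522–536.
- [Si] L. Simon, *Existence of surfaces minimizing the Willmore functional*, Comm. Anal. Geom. 1 (1993), 281–326.
- [Yu] Y. Yuan, *Upper bounds of the Laplace spectrum on compact Kähler manifolds*, arXiv:2609.15593.
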